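\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\pa{\partial}
\def\re{{\rm Re}\,}
\def\diag{{\rm diag}}
\def\hb{\hfill$\Box$\medskip}

\title{Superquadratic second order Hamiltonian systems without periodic solutions of a prescribed minimal period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper we study the minimal period problem for the system $\ddot x+V'(x)=0$ in $\R^n$. For every $n\ge 8$ and $T>0$ we construct a smooth potential, positive away from the origin and superquadratic at zero and at infinity, such that no periodic solution, and in particular no brake orbit, has minimal period equal or close to $T$. The potential grows like $|x|^2\log^2|x|$. It satisfies the Ambrosetti--Rabinowitz inequality with the exponent $2+1/\log|x|$ in place of a constant $\mu>2$. For a constant exponent we prove a weaker result: there are potentials for which all solutions of minimal period $T$ have action and Morse index larger than any given number. Hence the solutions of bounded index, on which the known minimal period estimates rest, need not include one of minimal period $T$.
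\end{abstract}

\noindent{\bf Key words:} minimal period, Rabinowitz's conjecture, superquadratic potential, brake orbit, period doubling, Hamiltonian systems.

\section{Introduction and main results}

Let $n\in\N$ and $V\in C^2(\R^n,\R)$. We consider the autonomous second order Hamiltonian system
\begin{equation}\label{sys}
\ddot x+V'(x)=0,\qquad x\in\R^n .
\end{equation}
Its Hamiltonian $\frac12|p|^2+V(x)$ is reversible, and a nonconstant periodic solution with $x(-t)=x(t)$ is called a {\it brake orbit}. The $T$-periodic solutions are the critical points of the action
$$f_T(x)=\int_0^T\Big(\frac12|\dot x|^2-V(x)\Big)dt,\qquad x\in W^{1,2}(\R/T\Z,\R^n).$$
The classical hypotheses are the following.

\smallskip
(V1) $V(x)\ge0$ for all $x\in\R^n$.

(V2) $V(x)=o(|x|^2)$ as $x\to0$.

(V3) There are $\mu>2$ and $r_0>0$ such that $0<\mu V(x)\le V'(x)\cdot x$ for $|x|\ge r_0$.
\smallskip

In 1978 Rabinowitz \cite{Ra} found a nonconstant $T$-periodic solution for every $T>0$ under these hypotheses, and under the analogous ones for first order systems. He asked whether $T$ can be taken to be the minimal period.

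For strictly convex first order systems this was proved by Ekeland and Hofer \cite{EH}. For brake orbits, Liu \cite{Liu} obtained the minimal period $T$ or $T/2$ in the strictly convex case, and Zhang \cite{Zha} obtained the lower bound $T/(2n+2)$ in the semipositive case. Zhou \cite{Zho} recently reached the minimal period $T$ under a partial convexity assumption.

For the system (\ref{sys}) without convexity, Long \cite{Lo2} proved that (V1)--(V3) give a $T$-periodic brake orbit of minimal period at least $T/(n+2)$. For even potentials he obtained $T$ or $T/3$ in \cite{Lo1} (see also \cite{FKW}), and Duan and Wu \cite{DW} have now obtained $T$ itself. The problem has also been studied for superquadratic potentials which violate (V3), under Nehari type assumptions, by Xiao and Zhu \cite{XZ}. A model for such potentials is the growth $|x|^2\log^q|x|$ treated by Fei \cite{Fei}. We refer to \cite{Lo3} for a survey.

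These results leave two questions when $V$ is neither convex nor even. Does superquadratic behaviour at zero and at infinity force every $T$ to be a minimal period? Can a solution of minimal period $T$ at least be found by a minimax argument with a bound on the Morse index? We show that for $n\ge8$ both answers are negative. We use the condition

\smallskip
(V3$'$) There is $r_0>1$ such that $0<\big(2+\frac1{\log|x|}\big)V(x)\le V'(x)\cdot x$ for $|x|\ge r_0$,
\smallskip

\noindent which implies $V(x)/|x|^2\to\infty$. Our main results are the following.

\medskip
\noindent{\bf Theorem 1.1.} {\it Let $n\ge8$ and $T>0$. There exist $\delta>0$ and $V\in C^\infty(\R^n,\R)$, positive on $\R^n\setminus\{0\}$ and satisfying (V1), (V2) and (V3$\,'$), such that (\ref{sys}) has no periodic solution with minimal period in $[T-\delta,T+\delta]$. Outside a ball,
\begin{equation}\label{tail}
V(x)=\frac12\sum_{i=1}^n(c_0\log|x|+c_i)^2x_i^2
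\end{equation}
with constants $c_0>0$ and $c_1,\dots,c_n\in\R$. In particular the least eigenvalue of $V''(x)$ tends to $+\infty$ as $|x|\to\infty$.}

\medskip
\noindent{\bf Theorem 1.2.} {\it Let $n\ge8$, $T>0$ and $\Lambda\in\N$. There exists $V\in C^\infty(\R^n,\R)$, positive on $\R^n\setminus\{0\}$ and satisfying (V1)--(V3), such that every solution of (\ref{sys}) with minimal period $T$ has action and Morse index larger than $\Lambda$. For a brake orbit, the same is true of the Morse index in the space of even functions.}

\medskip
The saddle point argument of \cite{Lo2} produces a critical point of Morse index at most $n+1$. By Theorem 1.2 with $\Lambda=n+1$, it can happen under (V1)--(V3) that all nonconstant critical points with this bound are iterates. No other bound depending only on $n$ does better.

\medskip
\noindent{\bf Remark 1.1.} The potential of Theorem 1.1 does not satisfy (V3). So we do not settle Rabinowitz's conjecture for (\ref{sys}) under (V3) itself. Theorem 1.1 shows that it fails once $\mu-2$ is allowed to decay like $1/\log|x|$, and Theorem 1.2 shows that a proof under (V3) would have to use solutions of arbitrarily large index. As far as we know, no negative result of either kind was available for (\ref{sys}).

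\medskip
We describe the construction for $T=2\pi$. Between the origin and infinity all frequencies of the system have to pass through the value $1$, and each passage normally creates an orbit of minimal period $2\pi$. We avoid these orbits in two ways.

If a second oscillator has frequency near $2$, a cubic coupling replaces the orbit by orbits of period $\pi$. The $1:2$ resonance behind this is classical, see \cite{CDHS}, and the role of period doubling in the continuation of minimal periods is known from Mallet-Paret and Yorke \cite{MY}. This does not help at the first passage, when no fast oscillator is yet present.

For the first passage we couple an oscillator $y\in\R^3$ to a very slow variable $u$, a traceless symmetric $3\times3$ matrix, through the term $uy\cdot y$. The orbit which should appear first would need a positive definite mean value of $yy^T$ in order to balance the force on $u$. But a harmonic motion with a single frequency lies in a plane, so this orbit does not exist. The orbits which appear instead all have a fast transverse direction, and the first method removes them. A similar count of ranks occurs in the study of systems of quadratic forms, see \cite{Ba}.

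The paper is arranged as follows. In Section 2 we introduce admissible potentials and show how to change their frequencies at infinity. In Section 3 we study the $1:2$ resonance with parameters. In Section 4 we carry out the first passage in $\R^8$. In Section 5 we treat the remaining frequencies and prove Theorems 1.1--1.2.

\section{Admissible potentials and slow changes of frequencies}

Until the proofs of Theorems 1.1--1.2, {\it periodic} means $2\pi$-periodic and {\it primitive} means of minimal period $2\pi$. A function $\xi$ is {\it antiperiodic} if $\xi(t+\pi)=-\xi(t)$. We write $\ov f$ for the mean value of a periodic function $f$. In every Euclidean space, $\chi$ denotes a smooth radial function with $0\le\chi\le1$, $\chi(x)=1$ for $|x|\le3$ and $\chi(x)=0$ for $|x|\ge4$. In arguments by contradiction we omit the index of a sequence and pass to subsequences freely.

Solutions of (\ref{sys}) with minimal period $2\pi\sqrt\lambda$ correspond to primitive solutions of
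\begin{equation}\label{lam}
\ddot x+\lambda V'(x)=0 .
\end{equation}
For $\omega\in(0,\infty)^n$ put $Q_\omega(x)=\frac12\sum\omega_i^2x_i^2$. We call $\omega$ {\it nonresonant} if no $\omega_i$ is an integer.

\medskip
\noindent{\bf Definition 2.1.} A potential $V\in C^\infty(\R^n,\R)$ is {\it admissible} if it is positive on $\R^n\setminus\{0\}$, satisfies (V2), and (\ref{lam}) has no primitive solution for all $\lambda$ in a neighborhood of $1$. It is {\it of type $\omega$} if $\omega$ is nonresonant and $V=Q_\omega$ outside a compact set.

\medskip
\noindent{\bf Lemma 2.1.} {\it (i) A periodic solution of (\ref{lam}) along which $\lambda V''<I$ is constant.

(ii) If $\xi$ is a scalar antiperiodic function and $2\le b(t)\le6$, then $\|\xi\|_{L^2}\le\|\ddot\xi+b\xi\|_{L^2}$.}

\medskip
{\bf Proof.} (i) The function $\xi=\dot x$ has mean zero and $\ov{|\dot\xi|^2}=\ov{\lambda V''(x)\xi\cdot\xi}$. Wirtinger's inequality gives $\xi=0$. (ii) We have $|5-k^2|\ge4$ for odd $k$, and $|b-5|\le3$. \hb

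\noindent{\bf Lemma 2.2.} {\it Let $V$ be admissible and $\omega$ nonresonant. If $V-Q_\omega$ and its gradient are bounded, then there is an admissible potential of type $\omega$.}

\medskip
{\bf Proof.} Put $V_R=Q_\omega+\chi(x/R)(V-Q_\omega)$. The gradient of $V_R-Q_\omega$ is bounded uniformly in $R\ge1$. By nonresonance, the periodic solutions of (\ref{lam}) for $V_R$ are bounded uniformly in $R$ and in $\lambda$ near $1$. For large $R$ they are therefore solutions for $V$. \hb

\noindent{\bf Lemma 2.3.} {\it Let $V$ be admissible of type $\omega^0$. Let $\omega:\R\to(0,\infty)^n$ be smooth and equal to $\omega^0$ for $\sigma\le1$. Suppose that one of the following holds.

(a) $\omega(\sigma)$ is nonresonant for all $\sigma$ and is constant for large $\sigma$.

(b) $\omega_i(\sigma)=1+\frac i{n+1}+\phi(\sigma)$, where $\phi$ is nondecreasing, $\phi=0$ for $\sigma\le1$, and $\phi=\sigma-2$ for $\sigma\ge3$.

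\noindent Then $V_\ve(x)=V(x)-Q_{\omega^0}(x)+Q_{\omega(\ve\log|x|)}(x)$ is admissible for small $\ve>0$.}

\medskip
{\bf Proof.} In both cases there is $c>0$ with the following property. For every $\lambda$ near $1$ and every $\sigma$, there is at most one pair $(i,k)$, with $k\ge0$ an integer, such that $|\sqrt\lambda\,\omega_i(\sigma)-k|<c$, and such a pair has $k\ge2$. Below, $C$ denotes constants independent of $\ve$, $\lambda$ and the solution.

Let $x$ be a periodic solution for $V_\ve$ and put $m=\|x\|_\infty$. If $m\le e^{1/\ve}$, then $x$ is a solution for $V$ and is not primitive. Otherwise put
$$\sigma=\ve\log m>1,\qquad \Omega=\diag(\omega_i(\sigma)^2),\qquad N=\omega_1(\sigma).$$
All $\omega_i(\sigma)$ are comparable to $N$, and the first two derivatives of $\omega_i^2$ are at most $CN$ in absolute value on $(-\infty,\sigma]$. For small $\ve$, on the support of $V-Q_{\omega^0}$ we have $\ve\log(m/|p|)\ge\frac12$. Hence for $0<|p|\le m$,
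\begin{equation}\label{hess}
|V_\ve''(p)-\Omega|\le C\ve N\Big(1+\log\frac m{|p|}\Big),\qquad |V_\ve'(p)-\Omega p|\le C\ve Nm .
\end{equation}
The second inequality follows from the first by integration along a ray.

Let $L=d^2/dt^2+\lambda\Omega$. Let $\Pi$ be the orthogonal projection onto the span of $e_i\cos kt$ and $e_i\sin kt$ if the pair $(i,k)$ exists, and let $\Pi=0$ otherwise. For $\nu$ comparable to $N$, the sum of $(N^2+l^2)/(\nu^2-l^2)^2$ over the integers $l$ with $||l|-\nu|\ge c$ is at most $C$. So Fourier series and the Cauchy--Schwarz inequality give
\begin{equation}\label{inv}
N\|\xi\|_\infty+\|\dot\xi\|_\infty\le C\|L\xi\|_{L^2}\qquad\text{if }\ \Pi\xi=0 .
\end{equation}
By (\ref{hess}) and (\ref{inv}), $r=x-\Pi x$ satisfies $N\|r\|_\infty+\|\dot r\|_\infty\le C\ve Nm$. Thus for small $\ve$ the pair $(i,k)$ exists, $k$ is comparable to $N$, and $\Pi x=m'\cos(kt-t_0)e_i$ with $m'\ge m/2$.

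Put $\xi=x(\cdot+2\pi/k)-x$ and $x_\tau=x+\tau\xi$ for $0\le\tau\le1$. Then $\Pi\xi=0$ and $|x_\tau|\le m$, and $x_\tau-\Pi x$ obeys the same estimate as $r$. If $|x_\tau(t)|\le\vartheta m$ with $\vartheta\le\frac18$, then $|\cos(kt-t_0)|\le\frac12$. This last condition defines $2k$ intervals, on which the derivative of the $i$-th component of $x_\tau$ is at least $km/4$ in absolute value. So the set of such $t$ has measure at most $16\vartheta$. It follows that $\|\log(m/|x_\tau|)\|_{L^2}\le C$. Since
$$L\xi=\lambda\int_0^1\big(\Omega-V_\ve''(x_\tau)\big)d\tau\;\xi ,$$
(\ref{hess}) and (\ref{inv}) yield $\|\xi\|_\infty\le C\ve\|\xi\|_\infty$. Hence $\xi=0$, and $x$ has the period $2\pi/k$ with $k\ge2$. \hb

\section{The $1:2$ resonance with parameters}

\subsection{Stationary modes}

We denote the Hermitian product of $\C^\ell$ by $\langle\cdot,\cdot\rangle$.

\medskip
\noindent{\bf Definition 3.1.} Let $A(u)$ be a smooth family of real symmetric $\ell\times\ell$ matrices. A {\it stationary mode} of $A$ is a pair $(u,z)$, with $z$ a unit vector of $\C^\ell$, such that
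$$A(u)z=z,\qquad \langle \pa_uA(u)z,z\rangle=0 .$$
We call $A$ {\it regular} if it has no stationary mode.

\medskip
If $0<A(u)<4I$, the periodic solutions of $\ddot y+A(u)y=0$ are the functions $\re(ze^{it})$ with $A(u)z=z$. So a nonzero periodic solution of
\begin{equation}\label{mode}
\ddot y+A(u)y=0,\qquad \ov{\pa_uA(u)y\cdot y}=0
\end{equation}
is a multiple of $\re(ze^{it})$ for a stationary mode $(u,z)$. The second equation in (\ref{mode}) says that the mean force on $u$ vanishes.

\subsection{A perturbation which removes a stationary mode}

Let $d\in\{1,2\}$ and write $y=(v,y_0)\in\R^d\times\R$. Put
$$\beta(b)=10^{-5}\Big(b^2-\frac14\Big)(25-b^2).$$
There is a unique even polynomial $h$ of degree six with $h(0)=0$ and
$$2\,\ov{h'(b\cos t)\cos t}=\beta(b)b .$$
Its leading coefficient is negative, and $h''(0)=\beta(0)<0$. Define
$$W^0(y)=\frac14|v|^4-\frac12|v|^2+h(y_0)+y_0v_1^2,\qquad X=v\cdot\pa_v-2y_0\pa_{y_0}.$$
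The vector field $X$ annihilates the cubic term. Hence $XW^0\ge|y|^2-C_0$ for some $C_0>0$. Fix $R$ with $R^2>2C_0$.

\medskip
\noindent{\bf Lemma 3.1.} {\it There are $M>1$ and a smooth function $W$, even in $v$, such that $W=W^0$ for $|y|\le R$, $W=q_+:=\frac M2(|v|^2-y_0^2)$ outside a compact set, and $XW\ge|y|^2-C_0$ everywhere.}

\medskip
{\bf Proof.} Take a smooth nondecreasing $f$ with $f(r)=0$ for $r\le R$ and $f(r)=r^2/2$ for $r\ge2R$. Put
$$W^1=\chi(y/R)W^0+M\big(f(|v|)-f(|y_0|)\big).$$
The derivative of the second term along $X$ is nonnegative, and is at least $M|y|^2/2$ for $|y|\ge3R$. So $XW^1\ge|y|^2-C_0$ for large $M$. The function $W^1-q_+$ is bounded and has bounded gradient, and $Xq_+\ge M|y|^2$. Therefore $W=q_++\chi(y/R')(W^1-q_+)$ has the required properties for large $R'$. \hb

Let $q_-=\frac12(-|v|^2+\beta(0)y_0^2)$ be the quadratic part of $W$ at $0$. For small $\eta>0$ put
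$$W_\eta=W-\chi(y/\eta)(W-q_-),\qquad G_\eta(y)=\int_0^1\pa_v^2W_\eta(\tau v,y_0)\,d\tau .$$
Then $W_\eta=q_-$ for $|y|\le\eta$, and $\|W_\eta-W\|_{C^2}\to0$ as $\eta\to0$. The Hessian of $W_\eta$ is uniformly bounded, and $\pa_vW_\eta=G_\eta(y)v$.

We shall use the gradient inequality of \L ojasiewicz \cite{Loj}: if $q$ is real analytic near $p$ and $q(p)=0$, then there are $\vartheta\in(0,1)$ and $C$ such that $|q|^\vartheta\le C|\nabla q|$ near $p$.

\medskip
\noindent{\bf Proposition 3.1.} {\it Let $E(u)$ be a real analytic family of symmetric $d\times d$ matrices on a closed ball $\mathcal B$ of a Euclidean space, possibly of dimension zero, with $0<E(u)<4I$. Suppose that all stationary modes $(u,z)$ of $E$ have $|z_1|\ge\frac12$. Then for small $\eta>0$ there are no $u\in\mathcal B$, $a\ge0$ and periodic functions $w\not\equiv0$ and $y_0$ such that, with $y=(aw,y_0)$,
\begin{align}
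&\ddot w+\big(E(u)+\eta G_\eta(y)\big)w=0,\label{g1}\\
&\ddot y_0+4y_0+\eta\,\pa_{y_0}W_\eta(y)=0,\label{g2}\\
&\ov{\pa_uE(u)w\cdot w}=0.\label{g3}
\end{align}}
The case $a>0$ concerns solutions with $v\not\equiv0$. The case $a=0$ concerns the linearization along solutions with $v\equiv0$.

\medskip
{\bf Proof.} Suppose that there are solutions for a sequence $\eta\to0$. We normalize $\ov{|w|^2}=\frac12$ and write $G=G_\eta(y(t))$. The proof has three steps.

{\bf Step 1.} {\it We prove that $\ov{Gw\cdot w}\to0$.}

Let $\re(ze^{it})$ be the first harmonic of $w$. By (\ref{g1}),
\begin{equation}\label{harm}
w=\re(ze^{it})+O(\eta)\ \text{ in }C^1,\qquad (E(u)-I)z=-2\eta\,\ov{Gwe^{-it}} .
\end{equation}
By (\ref{g3}), $(u,z)$ converges to a stationary mode $(u_*,z_*)$. Moreover the analytic function $q(u,z)=\langle(E(u)-I)z,z\rangle$ satisfies $|\nabla q(u,z)|=O(\eta)$ along the sequence. The gradient inequality at $(u_*,z_*)$ gives $q(u,z)=o(\eta)$. On the other hand, (\ref{harm}) gives $q(u,z)=-2\eta\,\ov{Gw\cdot w}+O(\eta^2)$. This proves the assertion.

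{\bf Step 2.} {\it We prove that $y$ converges to a function with values in $\{|y|<R\}$.}

Let $\re(\zeta e^{2it})$ be the second harmonic of $y_0$. By (\ref{g2}),
\begin{equation}\label{fred}
y_0=\re(\zeta e^{2it})+O(\eta\|y\|_\infty),\qquad \ov{\pa_{y_0}W_\eta(y)\,e^{-2it}}=0 .
\end{equation}
Hence $\ov{y_0\pa_{y_0}W_\eta(y)}=O(\eta\|y\|_\infty^2)$ and $\|y\|_\infty\le C(a+|\zeta|)$. Together with Step 1 this shows that $\ov{XW_\eta(y)}=o(1)(a^2+|\zeta|^2)$. By Lemma 3.1,
$$\Big(\frac12-o(1)\Big)(a^2+|\zeta|^2)\le C_0+o(1).$$
So $a$ and $\zeta$ converge, and we use the same letters for their limits. With $w_*=\re(z_*e^{it})$, the limit of $y$ is $y_*=(aw_*,\re(\zeta e^{2it}))$. It satisfies $|y_*|^2\le a^2+|\zeta|^2\le2C_0<R^2$.

{\bf Step 3.} {\it We derive a contradiction from the limit equations.}

After a shift of time, the first component of $w_*$ is $p\cos t$ with $\frac12\le p\le1$. By Step 2, $Gw$ converges to
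$$(a^2|w_*|^2-1)w_*+2p\cos t\;\re(\zeta e^{2it})\,e_1 .$$
Multiplying (\ref{g1}) by $\dot w$ gives $\ov{Gw\cdot\dot w}=0$, and in the limit this says that $\zeta$ is real. Step 1 and the second equation of (\ref{fred}) become
\begin{equation}\label{alg}
2\ov{|w_*|^4}\,a^2=1-p^2\zeta,\qquad 2\beta(|\zeta|)\zeta=-p^2a^2 ,
\end{equation}
where $0<2\ov{|w_*|^4}\le1$. In particular $\beta(|\zeta|)\zeta\le0$.

If $|\zeta|>5$, then $\beta(|\zeta|)<0$. So $\zeta>5$ and $p^2\zeta>1$, contrary to the first equation of (\ref{alg}). If $|\zeta|\le5$, then $|\beta(|\zeta|)\zeta|\le0.008$, and the second equation gives $a^2\le0.064$. The first equation now gives $0.9\le\zeta\le4$. But then $\beta(|\zeta|)\zeta>0$, a contradiction. \hb

\section{The first passage through the frequency $1$}

This section is devoted to the following result.

\medskip
\noindent{\bf Proposition 4.1.} {\it On $\R^8$ there is an admissible potential of some type $\omega$ with $\omega_1,\dots,\omega_5<1$ and $\omega_6=\omega_7=\omega_8=\sqrt3$.}

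\medskip
{\bf Proof.} Let $\mathcal S\cong\R^5$ be the space of traceless real symmetric $3\times3$ matrices, with $|u|^2={\rm tr}\,u^2$. We work on $\mathcal S\times\R^3$ and divide the proof into six steps.

\medskip
{\bf Step 1.} {\it A path of matrix families with six exceptional points.}

Put $D=\diag(d_1,d_2,d_3)=10^{-2}\diag(-1,0,1)$ and $s_0=-10^{-2}$. For $u\in\mathcal S$ and $s_0\le s\le4$ define
$$B(u,s)=u+(s+|u-D|^2)I,\qquad A(u,s)=g(B(u,s)),$$
where $g$ is smooth and nondecreasing, $g(t)=1+t$ for $t\le1$, and $g(t)=3$ for $t\ge3$. Since $B\ge(s-\frac14-|D|)I$, we have
\begin{equation}\label{ends}
\tfrac12I\le A\le3I,\qquad A(0,s_0)<I,\qquad A=3I\ \text{ if $s=4$ or $|u|$ is large}.
\end{equation}

We can write $A=I+B+B\hat g(B)B$ with $\hat g$ smooth. Hence $(u,z)$ is a stationary mode of $A(\cdot,s)$ exactly when $Bz=0$ and $\langle\pa_uB\,z,z\rangle=0$. In terms of the matrix $P=\re(z\bar z^T)$ these conditions read
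\begin{equation}\label{P}
BP=0,\qquad u=D-\frac12\Big(P-\frac13I\Big).
\end{equation}
The matrix $P$ is positive semidefinite, has trace one, and has {\it rank at most two}. By the first equation of (\ref{P}) it commutes with $u$, and by the second it then commutes with $D$. So $P=\diag(p_1,p_2,p_3)$, and $u$ and $B$ are diagonal too. Let $\{i,k,l\}=\{1,2,3\}$. Solving (\ref{P}) leaves the following possibilities.

(1) $p_i=1$ and $p_k=p_l=0$. Then $s=\frac16-d_i$, and the diagonal entries of $B$ are $0$, $\frac12+d_k-d_i$ and $\frac12+d_l-d_i$.

(2) $p_i=\frac12+d_i-d_k$, $p_k=\frac12+d_k-d_i$ and $p_l=0$. Then $s=\frac1{24}+\frac12d_l-\frac12(d_i-d_k)^2$, and the diagonal entries of $B$ are $0$, $0$ and $\frac14+\frac32d_l$.

This gives six points $(u_j,s_j)$. The $u_j$ are distinct and nonzero, and we may number them so that $0<s_1<\dots<s_6<1$. The family $A(\cdot,s)$ is regular unless $s=s_j$ for some $j$, and the stationary modes of $A(\cdot,s_j)$ have $u=u_j$. The largest eigenvalue of $B(u_j,s)$ is simple and positive for all $s\ge s_0$.

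Near $u_j$ we permute the coordinates of $\R^3$ and write $y=(v,y_0)\in\R^2\times\R$. Here $y_0$ is the coordinate along the eigenvector of this largest eigenvalue, and $v_1$ is a coordinate with $p_i\ge\frac14$. Thus the stationary modes at $u_j$ have $|z_1|\ge\frac12$.

\medskip
{\bf Step 2.} {\it A normal form near the points $u_j$.}

We modify $A$ in small disjoint neighborhoods of the $u_j$ which do not contain $0$. Choose a smooth map $O:\mathcal S\to SO(3)$ which equals $I$ outside these neighborhoods and at each $u_j$. Near $u_j$ we require that $O$ is analytic and maps the $y_0$-axis to the top eigenspace of $u$. Replace $A$ by $O^TAO$. If $Az=z$, the terms containing $\pa_uO$ cancel in the second condition of Definition 3.1. So this only replaces a stationary mode $(u,z)$ by $(u,O(u)^Tz)$.

Near $u_j$ we now have a splitting $A=E\oplus\alpha$ with respect to $y=(v,y_0)$, with $\alpha>1$ for all $s$. As long as $\alpha>1$, the stationary modes are those of $E$ and do not depend on $\alpha$. By a convex combination we can therefore arrange that $\alpha=3$ on disjoint closed balls $N_j$ centered at $u_j$. The properties (\ref{ends}) are preserved. If $N_j$ is small, then for $s$ near $s_j$,
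\begin{equation}\label{block}
A(u,s)=\big(E_j(u)+(s-s_j)I\big)\oplus3,\qquad u\in N_j,
\end{equation}
where $E_j$ is analytic.

Let $q_j(u,z)=\langle(E_j(u)-I)z,z\rangle$ for $u\ne u_j$ in the interior of $N_j$ and $|z|=1$. A critical point of $q_j$ with value $0$ would be a stationary mode. So $\{q_j=0\}$ is a smooth hypersurface. By Sard's theorem we can choose a small $\rho_1>0$ which is a regular value of $|u-u_j|$ on this hypersurface for every $j$. If $E_j(u)z=z$ and $(u-u_j)\wedge\pa_uq_j=0$, then $(u,z)$ is a critical point of $|u-u_j|$ on $\{q_j=0\}$. By compactness there is $\rho_2>\rho_1$, smaller than the radii of the $N_j$, such that
\begin{equation}\label{trans}
(u-u_j)\wedge\pa_uq_j(u,z)\ne0\quad\text{if }\ E_j(u)z=z,\ |z|=1,\ \rho_1\le|u-u_j|\le\rho_2 .
\end{equation}

Let $\mathcal A$ be the convex set of smooth families $\tilde A(u)$ with the following properties: $0<\tilde A<4I$; $\tilde A=3I$ for large $|u|$; and on each $N_j$ we have $\tilde A=E\oplus\alpha$, where $\alpha\ge\frac52$ depends only on $|u-u_j|$ and is constant for $|u-u_j|\le\rho_1$. Every $A(\cdot,s)$ belongs to $\mathcal A$.

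\medskip
{\bf Step 3.} {\it Removing the six exceptional points.}

Take smooth functions $\psi_j$ and $\chi_j$ of $|u-u_j|$ with values in $[0,1]$, as follows. The function $\psi_j$ equals $1$ for $|u-u_j|\le\rho_1$ and $0$ for $|u-u_j|\ge\rho_2$. The function $\chi_j$ equals $1$ for $|u-u_j|\le\rho_2$ and is supported in the interior of $N_j$. With $W_\eta$ from Section 3 and $d=2$, put
$$U_j(u,y)=\frac12A(u,s_j)y\cdot y+\frac12\psi_j(u)y_0^2+\eta\chi_j(u)W_\eta(y).$$
Then $U_j=\frac12A_j^-(u)y\cdot y$ for small $|y|$ and $U_j=\frac12A_j^+(u)y\cdot y$ for large $|y|$. For small $\eta$ we have $A_j^\pm\in\mathcal A$, $U_j>0$ for $y\neq0$, and $\frac52\le\pa_{y_0}^2U_j\le5$ on $N_j$. We fix $\eta$ so small that in addition the following four statements hold.

\smallskip
(a) {\it The segment from $A(\cdot,s_j\pm\eta)$ to $A_j^\pm$ consists of regular families.}

Indeed, for $|u-u_j|\le\rho_2$ the $v$-block along the segment is $E_j(u)\pm\tau I$ with small $\tau>0$, which is regular by (\ref{block}). For $|u-u_j|\ge\rho_2$ the families are $C^1$-close to $A(\cdot,s_j)$, which has no stationary mode there.

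\smallskip
(b) {\it If $|u-u_j|\ge\rho_2$, there is no nonzero periodic $y$ with $\ddot y+\pa_yU_j(u,y)=0$ and $\ov{\pa_uU_j(u,y)}=0$.}

Otherwise, letting $\eta\to0$ and dividing $y$ by $\|y\|_\infty$, we would obtain a nonzero solution of (\ref{mode}) for $A(\cdot,s_j)$ at a point different from $u_j$.

\smallskip
(c) {\it If $\rho_1\le|u-u_j|\le\rho_2$ and $y$ is any continuous periodic function, there is no nonzero periodic $w$ with}
$$\ddot w+\big(E_j(u)+\eta G_\eta(y)\big)w=0,\qquad (u-u_j)\wedge\ov{\pa_uE_j(u)w\cdot w}=0 .$$

This follows in the same way from (\ref{trans}), because $G_\eta$ is uniformly bounded.

\smallskip
(d) {\it The conclusion of Proposition 3.1 holds for $E_j$ on the ball $|u-u_j|\le\rho_1$.}

\medskip
{\bf Step 4.} {\it Definition of the potential.}

Join the regular pieces of the path $A(\cdot,s)$ with the segments in (a). After reparametrization we obtain regular families ${\bf A}(\cdot,\sigma)\in\mathcal A$, depending smoothly on $\sigma\in\R\setminus\{1,\dots,6\}$, such that
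$${\bf A}(\cdot,\sigma)=\begin{cases}A(\cdot,s_0),&\sigma\le\frac12,\\ A_j^-,&j-\frac14\le\sigma<j,\\ A_j^+,&j<\sigma\le j+\frac14,\\ 3I,&\sigma\ge7.\end{cases}$$

Next we flatten at the origin. Let $N_0$ be a closed ball centered at $0\in\mathcal S$ on which $A(u,s_0)<I$. It is disjoint from the other $N_j$. We multiply ${\bf A}$ by $1-\kappa_0(u)\kappa_1(\sigma)$, where $\kappa_0$ and $\kappa_1$ are smooth with values in $[0,1]$. Here $\kappa_0=1$ near $0$ and is supported in the interior of $N_0$, while $\kappa_1=1$ for $\sigma\le-1$ and $\kappa_1=0$ for $\sigma\ge0$. We keep the notation ${\bf A}$. Choose also a smooth $\kappa(u,y)\ge0$ supported in the interior of $N_0\times\{|y|\le1\}$, with $\kappa=1-|(u,y)|^4$ near the origin and $\kappa<1$ away from it.

For small $\ve>0$ put $R_j=e^{j/\ve}$ and
$$F^0(u,y)=\begin{cases}R_j^2\,U_j(u,y/R_j),&\text{if }|\ve\log|y|-j|\le\frac14,\quad 1\le j\le6,\\[2pt]
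\frac12{\bf A}(u,\ve\log|y|)y\cdot y,&\text{otherwise}.\end{cases}$$
This is a smooth function. Uniformly in $\ve$ it satisfies
\begin{equation}\label{symb}
|\pa_u^k\pa_y^lF^0(u,y)|\le C_{kl}|y|^{2-l},\qquad y\ne0 .
\end{equation}
It equals $\frac32|y|^2$ if $|y|\ge e^{7/\ve}$ or $|u|$ is large. Finally put
$$F=F^0+\ve(1-\kappa),\qquad K=e^{8/\ve},\qquad V_\ve(Ku,y)=F(u,y).$$
Then $V_\ve$ is positive away from the origin and satisfies (V2). By (\ref{symb}),
\begin{equation}\label{heavy}
K^{-2}|\pa_uF|+K^{-2}|\pa_u^2F|+K^{-1}|\pa_u\pa_yF|\to0\quad\text{uniformly as }\ve\to0 .
\end{equation}

The definition of $\mathcal A$ gives the following exact symmetry, at all scales of $y$:

\smallskip
(S) {\it On $N_j\times\R^3$, $1\le j\le6$, the function $F$ is even in $v$. The function $F(u,0,y_0)$ depends on $u$ only through $|u-u_j|$, and is independent of $u$ for $|u-u_j|\le\rho_1$.}

\medskip
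{\bf Step 5.} {\it We prove that $V_\ve$ is admissible for small $\ve$.}

Otherwise there are sequences $\ve\to0$ and $\lambda\to1$, and primitive solutions $x=(Ku,y)$ of
\begin{equation}\label{full}
K^2\ddot u+\lambda\pa_uF(u,y)=0,\qquad \ddot y+\lambda\pa_yF(u,y)=0 .
\end{equation}
By (\ref{heavy}), $\|\ddot u\|_\infty\to0$. If the functions $u$ were unbounded, the orbits would lie where $F=\frac32|y|^2+\ve$, and would be constant. So $u(t)$ converges uniformly to a point $u_*$. Put $m=\|y\|_\infty$, and let $\ve\log m\to\sigma_*\in[-\infty,\infty]$.

\smallskip
{\bf Claim 1.} {\it For some $j\in\{1,\dots,6\}$ we have $|u_*-u_j|<\rho_2$, and $y/R_j$ converges in $C^1$ to a nonzero periodic solution $y_*$ of $\ddot y+\pa_yU_j(u_*,y)=0$.}

Suppose first that $u_*\in N_0$ and $\sigma_*\le\frac14$. Along the orbit we have $\pa_y^2F={\bf A}+O(\ve)$ and ${\bf A}\le A(u,s_0)\le(1-c)I$ for some $c>0$. By (\ref{heavy}) and Lemma 2.1(i), $x$ is constant, a contradiction.

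So either $u_*\notin N_0$, or $\sigma_*>\frac14$. In the first case $\kappa$ and $\kappa_0$ vanish near the orbit, and $m>0$, since otherwise $\ddot u=0$. In the second case $m\to\infty$, and the flattening has no effect in the limits below.

In both cases $m^{-2}F^0(u,my)$ converges to a function $U(u,y)$, with all derivatives, locally uniformly for $u$ near $u_*$ and $y\ne0$. By (\ref{symb}) the first derivatives converge uniformly near $y=0$ as well. Hence $y/m$ converges in $C^1$ to a nonzero periodic function $Y$. The first equation of (\ref{full}) gives $\ov{\pa_uF}=0$, so
$$\ddot Y+\pa_yU(u_*,Y)=0,\qquad \ov{\pa_uU(u_*,Y)}=0 .$$
If every ratio $m/R_j$ tends to $0$ or $\infty$, then $U=\frac12\tilde A(u)y\cdot y$ for a regular family $\tilde A\in\mathcal A$. This is impossible by (\ref{mode}). So some $m/R_j$ has a finite positive limit, and $U$ is a rescaling of $U_j$. Claim 1 now follows from (b).

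\smallskip
{\bf Claim 2.} {\it Write $y=(v,y_0)$ in the coordinates attached to $u_j$. Then $v\equiv0$ for all late terms of the sequence.}

Otherwise put $w=v/\|v\|_\infty$. The orbit lies over the ball $|u-u_j|<\rho_2$, so (S) and Taylor's formula give
$$\ddot w+\lambda\mathcal G(t)w=0,\qquad \pa_uF(u,y)=\pa_uF(u,0,y_0)+\mathcal H(t)[v,v],$$
where
$$\mathcal G=\int_0^1\pa_v^2F(u,\tau v,y_0)\,d\tau,\qquad \mathcal H=\int_0^1(1-\tau)\,\pa_u\pa_v^2F(u,\tau v,y_0)\,d\tau .$$
By (\ref{symb}) these coefficients are uniformly bounded. By uniqueness for the initial value problem, $y_*$ has only finitely many zeros in a period. At all other times,
$$\mathcal G(t)\to E_j(u_*)+\eta G_\eta(y_*(t)),\qquad \mathcal H(t)\to\tfrac12\pa_uE_j(u_*).$$
So $w$ converges in $C^1$ to a nonzero periodic solution $w_*$ of (\ref{g1}), with $E=E_j$, $u=u_*$ and $y=y_*$. The $v$-component of $y_*$ is $aw_*$, where $a=\lim\|v\|_\infty/R_j\ge0$.

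Suppose that $|u_*-u_j|<\rho_1$. Then $\pa_uF(u,0,y_0)=0$ by (S). Dividing $\ov{\pa_uF}=0$ by $\|v\|_\infty^2$ and passing to the limit gives (\ref{g3}). Equation (\ref{g2}) holds by Claim 1. This contradicts (d).

Suppose that $|u_*-u_j|\ge\rho_1$. The function $(u-u_j)\wedge\dot u$ is periodic, so (\ref{full}) gives $\ov{(u-u_j)\wedge\pa_uF}=0$. By (S), the term $\pa_uF(u,0,y_0)$ is parallel to $u-u_j$ and drops out of this identity. Dividing by $\|v\|_\infty^2$ and passing to the limit, we contradict (c). Claim 2 is proved.

\smallskip
Now put $\xi=x(\cdot+\pi)-x=(\xi_u,0,\xi_0)$. This function is antiperiodic and satisfies
$$\ddot\xi+\lambda\int_0^1V_\ve''(x+\tau\xi)\,d\tau\;\xi=0 .$$
On $N_j\times\R^3$ we have $2\le\lambda\pa_{y_0}^2F\le6$ for late terms of the sequence. By (\ref{heavy}) and Lemma 2.1(ii),
$$\|\xi_u\|_{L^2}\le\|\ddot\xi_u\|_{L^2}\le o(1)\|\xi\|_{L^2},\qquad \|\xi_0\|_{L^2}\le o(1)\|\xi\|_{L^2}.$$
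So $\xi=0$, and $x$ is not primitive. This completes Step 5.

\medskip
{\bf Step 6.} {\it Confining the slow variables.}

Fix such an $\ve$ and write $\hat u=Ku$. The function $V_\ve-\frac32|y|^2-\ve$ has compact support. Put
$$V=V_\ve+V_0(\hat u),\qquad V_0(\hat u)=\frac\nu2\big(1-\chi(\hat u/L)\big)|\hat u|^2 ,$$
with $\nu>0$ small and $L$ large. Then $|V_0''|\le C\nu$, with $C$ independent of $L$.

A periodic solution for $V$ with $\|\hat u\|_\infty\le3L$ is a solution for $V_\ve$. For any other periodic solution, the estimate $\|\ddot{\hat u}\|_\infty\le C'+2C\nu\|\hat u\|_\infty$, with $C'$ independent of $L$, shows that $|\hat u(t)|\ge L$ for all $t$. In this region the system decouples. Then $y=0$ by nonresonance, and $\hat u$ is constant by Lemma 2.1(i).

Thus $V$ is admissible. The function $V-\frac\nu2|\hat u|^2-\frac32|y|^2$ is bounded and has bounded gradient. Lemma 2.2 finishes the proof of Proposition 4.1. \hb

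\section{Proof of Theorems 1.1--1.2}

Once one frequency lies in $(1,2)$, it can be used to move the others across $1$.

\medskip
\noindent{\bf Lemma 5.1.} {\it Suppose that there is an admissible potential of type $\omega=(\omega_1,\omega_2,\hat\omega)$ with $\omega_1<1<\omega_2<2$. Then there is an admissible potential of type $(\omega_1^+,\omega_2^+,\hat\omega)$ for some $\omega_1^+,\omega_2^+\in(1,2)$.}

\medskip
{\bf Proof.} Write $x=(v,y_0,\hat x)\in\R\times\R\times\R^{n-2}$. With $W_\eta$ from Section 3 and $d=1$, put
$$U(x)=\frac12v^2+2y_0^2+\eta W_\eta(v,y_0)+Q_{\hat\omega}(\hat x),$$
$$\omega^-=\big(\sqrt{1-\eta},\sqrt{4+\eta\beta(0)},\hat\omega\big),\qquad \omega^+=\big(\sqrt{1+M\eta},\sqrt{4-M\eta},\hat\omega\big).$$
Fix $\eta$ so small that Proposition 3.1 holds for $E=1$ without parameters, that $U>0$ away from $0$, that $2\le\pa_{y_0}^2U\le6$, and that $\omega_1^+,\omega_2^\pm\in(1,2)$. We have $U=Q_{\omega^-}$ for $|x|\le\eta$, and $U-Q_{\omega^+}$ is bounded with bounded gradient.

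By Lemma 2.3(a) there is an admissible potential $V$ of type $\omega^-$. For small $\theta>0$ put
$$V_\theta(x)=U(x)+\theta^2(V-Q_{\omega^-})(x/\theta).$$
This equals $\theta^2V(x/\theta)$ for $|x|\le\eta$ and $U$ elsewhere. By Lemma 2.2 it suffices to show that $V_\theta$ is admissible for small $\theta$.

Otherwise there are primitive solutions $x$ for sequences $\theta\to0$ and $\lambda\to1$. They satisfy $\|x\|_\infty>\eta$ because $V$ is admissible, and they are uniformly bounded because $\omega^+$ is nonresonant. So they converge in $C^1$ to a nonzero periodic solution $x_*$ of $\ddot x+U'(x)=0$. Its component $\hat x$ vanishes by nonresonance, and its component $v$ vanishes by Proposition 3.1 with $a=1$. By Lemma 2.1(ii), applied to $x_*(\cdot+\pi)-x_*$, the solution $x_*$ is $\pi$-periodic.

The functions $\xi=x(\cdot+\pi)-x$ are nonzero and tend to $0$ uniformly. The matrices $\int_0^1V_\theta''(x+\tau\xi)\,d\tau$ are uniformly bounded. They converge to $U''(x_*(t))$ except at the finitely many zeros of $x_*$. Hence $\xi/\|\xi\|_\infty$ converges to a nonzero antiperiodic solution of $\ddot\xi+U''(x_*)\xi=0$.

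Since $U$ is even in $v$, this system is diagonal. The $v$-component of the solution vanishes by Proposition 3.1 with $a=0$. The $y_0$-component vanishes by Lemma 2.1(ii), and the other components vanish by nonresonance. This is a contradiction. \hb

{\bf Proof of Theorem 1.1.} Multiplying the potential by $(2\pi/T)^2$ reduces the problem to $T=2\pi$. Start with the potential of Proposition 4.1. For each of the remaining $n-8$ coordinates add
$$\frac\nu2\Big(\chi(x_i)x_i^4+(1-\chi(x_i))x_i^2\Big)$$
with small $\nu>0$. By Lemma 2.1(i) these coordinates are constant along periodic solutions. So Lemma 2.2 gives an admissible potential on $\R^n$ of a type with three entries in $(1,2)$ and all others in $(0,1)$.

Applying Lemma 5.1 $n-3$ times, with permutations of the coordinates, we bring all entries into $(1,2)$. By Lemma 2.3(a) we can then move them to $\omega_i=1+\frac i{n+1}$. Lemma 2.3(b) now gives an admissible potential $V$ of the form (\ref{tail}) outside a ball. For large $|x|$ it satisfies
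$$V'(x)\cdot x-2V(x)=c_0\sum_{i=1}^n(c_0\log|x|+c_i)x_i^2=\frac{2+o(1)}{\log|x|}\,V(x),$$
$$V''(x)=c_0^2\log^2|x|\;I+O(\log|x|).$$
So (V3$'$) holds and the least eigenvalue of $V''$ tends to $+\infty$. By Definition 2.1, no solution of (\ref{sys}) has minimal period in a neighborhood of $2\pi$. \hb

{\bf Proof of Theorem 1.2.} Let $V$ be given by Theorem 1.1. Put $\psi(r)=r^4e^{-1/r}$ for $r>0$ and $\psi(r)=0$ for $r\le0$. This function is smooth, convex and nondecreasing, and $r\psi'\ge4\psi$. For $R>0$ the potential $V_R(x)=V(x)+\psi(|x|-R)$ satisfies (V1)--(V3) with $\mu=3$, and
\begin{equation}\label{comp}
V_R''\ge V'',\qquad V_R'(x)\cdot x-2V_R(x)\ge V'(x)\cdot x-2V(x).
\end{equation}
It suffices to show that if $x$ is a solution for $V_R$ with minimal period $T$, along a sequence $R\to\infty$, then its action and Morse index tend to infinity.

By Theorem 1.1, $x$ leaves the ball of radius $R$. So its energy $e$ tends to infinity. Fix $0<r<L$. For large $R$ we have
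$$\frac{d^2}{dt^2}\frac{|x|^2}2=|\dot x|^2-V'(x)\cdot x\ge e\qquad\text{whenever }|x|\le L .$$
During one passage through $\{|x|<L\}$ the solution therefore spends time at most $2r/\sqrt e$ in $\{|x|\le r\}$. If it enters this smaller ball at all, the passage lasts at least $(L-r)/\sqrt{2e}$. Since $L$ is arbitrary,
\begin{equation}\label{time}
{\rm meas}\{t\in[0,T]:|x(t)|\le r\}\to0\qquad\text{for every }r>0 .
\end{equation}

Both $V'(x)\cdot x-2V(x)$ and the least eigenvalue of $V''(x)$ are bounded below and tend to $+\infty$ with $|x|$. By (\ref{comp}) and (\ref{time}), the action
$$f_T(x)=\frac12\int_0^T\big(V_R'(x)\cdot x-2V_R(x)\big)dt$$
tends to infinity. For the same reason, for large $R$ the form
$$\int_0^T\big(|\dot\xi|^2-V_R''(x)\xi\cdot\xi\big)dt$$
is negative definite on the span of the even functions $\cos(2\pi kt/T)e_1$, $0\le k\le\Lambda$. The proof of Theorem 1.2 is complete. \hb

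\noindent{\bf Remark 5.1.} The growth at infinity is restricted only by Lemma 2.3, whose proof needs the derivative of the frequencies with respect to $\log|x|$ to be small. Under (V3) the frequencies grow at least like a power of $|x|$, and that proof no longer applies. Whether a counterexample exists under (V3) remains open.

\end{document}
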